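\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}[1]{R^3_2(C_{#1})}
\newcommand{\circum}{\operatorname{circ}}
\newcommand{\fl}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\cl}[1]{\left\lceil #1 \right\rceil}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{The $(t-1)$-chromatic Ramsey number of cycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R^t_{t-1}(C_\ell)$ denote the smallest $n$ for which every $t$-edge-coloured $K_n$ has a cycle
of length $\ell$ that misses a colour. Khamseh and Safareh recently found $R^3_2(C_\ell)$ for all
$\ell\ge3$; it equals $\ell+\lfloor(\ell+1)/6\rfloor$ once $\ell\ge11$. We give a short proof of their
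theorem, in which the upper bounds for all $\ell\ge4$ come from one count of the edges between three
disjoint sets. The same count also determines $R^t_{t-1}(C_\ell)$ for every $t\ge4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

By Ramsey's theorem~\cite{Ram30}, a large enough complete graph whose edges are coloured with $t$
colours has a monochromatic copy of any prescribed graph. Paths and cycles are among the few graphs
for which the threshold is known exactly when $t=2$. The value for paths was found by Gerencs\'er and
Gy\'arf\'as~\cite{GG67}, and the value for cycles by Rosta~\cite{Ros73} and by Faudree and
Schelp~\cite{FS74}.

A weaker demand, which goes back to Erd\H{o}s, Hajnal and Rado~\cite{EHR65} and to Chung and
Liu~\cite{CL78}, is that the copy should miss one of the colours. Call such a copy
\emph{colour-avoiding}. The \emph{$(t-1)$-chromatic Ramsey number} $R^t_{t-1}(H)$ is the smallest $n$
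for which every $t$-colouring of the edges of $K_n$ has a colour-avoiding copy of $H$. For the path
$P_\ell$ on $\ell$ vertices, Meenakshi and Sundararaghavan~\cite{MS86} settled the case $t=3$, and
Buci\'c and Khamseh~\cite{BK23} obtained the general formula
\[
  R^t_{t-1}(P_\ell)=\ell+\fl{\frac{\ell-2}{2^t-2}} .
\]
They went on to ask for the value for the cycle $C_\ell$~\cite[Question~4.2]{BK23}. For three colours
the answer is the following theorem of Khamseh and Safareh~\cite{KS26}, of which we give a new proof.

\begin{theorem}\label{thm:main}
Let $\ell\ge3$. Then
\[
  \R{\ell}=
  \begin{cases}
    \ell+\fl{(\ell+1)/6} & \text{if } \ell\ge 11,\\
    \ell+2 & \text{if } \ell\in\{3,9,10\},\\
    \ell+1 & \text{if } 4\le\ell\le 8.
  \end{cases}
\]
\end{theorem}

\begin{proof}
The lower bounds are Propositions~\ref{prop:lowA}, \ref{prop:lowB} and~\ref{prop:small}, the last of
which also settles $\ell=3$. For the other upper bounds apply Theorem~\ref{thm:upper}, with $d=1$ if
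$4\le\ell\le8$, with $d=2$ if $\ell\in\{9,10\}$, and with $d=\fl{(\ell+1)/6}$ if $\ell\ge11$.
\end{proof}

Several ingredients come from~\cite{KS26}: the extremal colourings, the reduction to circumferences,
the use of the Bondy--Chv\'atal closure to produce large cliques, and the idea of inserting vertices
greedily into a clique and counting the pairs that remain. Everything we use from there is proved
again below. What is new is the choice of the sets to be counted. Khamseh and Safareh work with all
the vertices outside the cliques of two colours, and treat the third colour separately. We keep, for
each of the three colours, only a subset of these vertices, selected by a degree threshold in the
spirit of P\'osa's condition for Hamilton cycles~\cite{Pos62}. The colours then play the same role, and
two inequalities in the three sizes finish the proof, short cycles included. This removes the
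recoloured normal form, the analysis of the sink colour and the final optimisation of~\cite{KS26}, as
well as its appeals to the theorems of Gerencs\'er and Gy\'arf\'as~\cite{GG67},
Woodall~\cite{Woo72} and Kopylov~\cite{Kop77}. The only result we quote without proof is a theorem of
Dirac.

Section~\ref{sec:basic} contains the reduction to circumferences and the lower bounds, and
Section~\ref{sec:upper} the upper bound. Section~\ref{sec:more}, which is not needed for
Theorem~\ref{thm:main}, applies the same argument to $t\ge4$ colours, the case left open
in~\cite{KS26}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
All graphs are finite and simple, and all colourings are edge colourings with colours $1,\dots,t$.
We write $\deg_G(v)$ for the degree of $v$ in $G$, and $\circum(G)$ for the \emph{circumference} of
$G$, the length of its longest cycle (zero for a forest). A \emph{clique} is a set, possibly empty,
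of pairwise adjacent vertices.

Given a colouring of $K_n$, let $G_j$ be the graph that remains when the edges of colour $j$ are
deleted. Thus the colour-avoiding subgraphs are the subgraphs of $G_1,\dots,G_t$. Since colourings can
be restricted to smaller vertex sets, $R^t_{t-1}(C_\ell)>n$ holds exactly when some $t$-colouring of
$K_n$ has no colour-avoiding $C_\ell$.

\subsection{Cited results}

\begin{theorem}[Dirac~\cite{Dir52}]\label{thm:dirac}
A $2$-connected graph with $n$ vertices and minimum degree $\delta$ has circumference at least
$\min\{n,2\delta\}$.
\end{theorem}

Call a graph on $n$ vertices \emph{closed} if any two distinct non-adjacent vertices have degree sum
at most $n-1$. We include the standard proof of the next fact.

\begin{lemma}[Bondy--Chv\'atal~\cite{BC76}]\label{lem:closure}
Every graph $G$ is a spanning subgraph of a closed graph $H$ with $\circum(H)=\circum(G)$.
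\end{lemma}

\begin{proof}
Add edges to $G$ for as long as this can be done without increasing the circumference, and call the
result $H$. If $u$ and $v$ are non-adjacent in $H$, then $H$ has a path $u=x_1,\dots,x_m=v$ with
$m\ge3$ and $m>\circum(H)$. No vertex off the path is adjacent to both $u$ and $v$, and for no
$i<m$ are both $ux_{i+1}$ and $x_iv$ edges, since either would give a cycle of length at least $m$.
Hence $\deg_H(u)+\deg_H(v)\le(n-m)+(m-1)=n-1$.
\end{proof}

\section{Lower bounds and small lengths}\label{sec:basic}

In this section and the next, $t=3$. We begin with a shorter proof of the reduction
in~\cite[Lemma~3.1]{KS26}.

\begin{lemma}\label{lem:short}
Let $c\ge5$. A colouring with a colour-avoiding $C_c$ also has a colour-avoiding $C_{c-1}$.
\end{lemma}

\begin{proof}
Suppose not. Let $C=v_1\cdots v_cv_1$ be any cycle of length $c$ that misses a colour $j$, and put
$e_i:=v_iv_{i+1}$, with indices modulo $c$. Each chord $v_iv_{i+2}$ has colour $j$, as otherwise it
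would shorten $C$ to a $C_{c-1}$ in $G_j$.

For $m\in\{c-1,c\}$, let $Z(i,m)$ be the cycle on $v_i,\dots,v_{i+m-1}$ that goes out through every
second vertex and returns through the others. It consists of $e_i$, $e_{i+m-2}$ and the $m-2$ chords
$v_hv_{h+2}$ with $i\le h\le i+m-3$. So it is colour-avoiding exactly when $e_i$ and $e_{i+m-2}$ have
the same colour.

Taking $m=c-1$, we see that $e_i$ and $e_{i-3}$ have different colours for every $i$. Thus a shift by
three exchanges the two colours of $C$, and
\begin{equation}\label{eq:half}
  \text{each colour on $C$ occupies exactly half of its edges.}
\end{equation}
Also $e_0$ and $e_6$ have the same colour, so the colours of $e_0,e_2,e_4,e_6$ do not alternate. Hence
$e_i$ and $e_{i-2}$ have the same colour for some $i$. Then $Z(i,c)$ is a colour-avoiding $C_c$ with
$c-2>c/2$ edges of colour $j$. This is impossible, because~\eqref{eq:half} was proved for every
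colour-avoiding $C_c$.
\end{proof}

Repeated application of the lemma gives the following.

\begin{corollary}\label{cor:circ}
If $\ell\ge4$ and a colouring has no colour-avoiding $C_\ell$, then $\circum(G_j)<\ell$ for all $j$.
\end{corollary}

\subsection{Lower bounds}
The colourings in the rest of this section are those of~\cite[Section~3]{KS26}. The first is of the
type used for paths in~\cite{BK23}.

\begin{proposition}\label{prop:lowA}
If $\ell\ge5$, then $\R{\ell}\ge\ell+\fl{(\ell+1)/6}$.
\end{proposition}

\begin{proof}
Let $d:=\fl{(\ell+1)/6}\ge1$. Split the vertices of $K_{\ell+d-1}$ into sets $X_1,X_2,X_3$ of sizes
$\ell-2d$, $2d-1$, $d$, and give each edge the largest $j$ for which it has an end in $X_j$. A cycle
$C$ of length $\ell$ omits only $d-1$ vertices. So it has at least $\ell-3d+1>\ell/2$ vertices in
$X_1$, at least $d$ in $X_2$ and at least one in $X_3$. In particular it uses colours $1$ and $3$. If
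it misses colour $2$, then at least $2d$ of its edges run from $X_2$ to $X_3$, and these are all the
edges of $C$ at $X_3$. Then no edge of $C$ joins $X_1$ to $X_2\cup X_3$, although $C$ meets both sets.
Hence $C$ uses all three colours.
\end{proof}

\begin{proposition}\label{prop:lowB}
If $\ell\ge9$, then $\R{\ell}\ge\ell+2$.
\end{proposition}

\begin{proof}
Split the vertices of $K_{\ell+1}$ into $X_1,X_2,X_3$ with $|X_2|=|X_3|=2$. Of the two perfect
matchings between $X_2$ and $X_3$, give one colour $2$ and the other colour $3$. Colour all other
edges by the rule of the previous proof. For $j=2,3$, each vertex of $X_j$ has degree $1$ in $G_j$. A
cycle of length $\ell$ meets $X_2$ and $X_3$, so it uses colours $2$ and $3$. It has at least
$\ell-4>\ell/2$ vertices in $X_1$, so it also uses colour $1$.
\end{proof}

\subsection{Small lengths}

\begin{proposition}\label{prop:small}
$\R{3}=5$ and $\R{4}\ge5$.
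\end{proposition}

\begin{proof}
In a proper $3$-edge-colouring of $K_4$ every triangle has three colours. In a $3$-coloured $K_5$,
two of the four edges at a vertex share a colour, and they span a colour-avoiding triangle. So
$\R{3}=5$. Next, on the vertices $w,v_1,v_2,v_3$, give colour $j$ to $v_jw$ and $v_jv_{j+1}$, with
indices modulo $3$. Then $v_j$ has degree $1$ in $G_j$, so no $G_j$ contains $C_4$.
\end{proof}

\section{Cycles of length at least 4}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $\ell\ge4$. If $d=1$ and $\ell\le8$, or if $d\ge2$ and $\ell\le6d+4$, then $\R{\ell}\le\ell+d$.
\end{theorem}

Fix integers $\ell\ge4$ and $d\ge1$, put $n:=\ell+d$, and consider a $3$-colouring of $K_n$ with no
colour-avoiding $C_\ell$. Let $V$ be its vertex set. We must show that $\ell>8$ if $d=1$, and that
$\ell>6d+4$ if $d\ge2$. To do so we find three disjoint sets, each joined to the other two mostly in
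its own colour, and show that the largest of them cannot be small.

\subsection{Closure}
By Corollary~\ref{cor:circ} and Lemma~\ref{lem:closure}, there are closed graphs $H_j\supseteq G_j$
on $V$ with $\circum(H_j)<\ell$. Put
\[
  P_j:=\{v\in V:\deg_{H_j}(v)\le(n-1)/2\}.
\]
As $H_j$ is closed, $V\setminus P_j$ is a clique of $H_j$. As $H_j$ is not complete,
$P_j\ne\emptyset$. The next lemma corresponds to~\cite[Lemma~4.5]{KS26}.

\begin{lemma}\label{lem:disjoint}
The sets $P_1,P_2,P_3$ are pairwise disjoint.
\end{lemma}

\begin{proof}
Let $v\in P_i\cap P_j$ with $i\ne j$. A non-edge of $H_i$ has colour $i$, so the non-neighbours of $v$
in $H_i$ and those in $H_j$ form two disjoint subsets of $V\setminus\{v\}$. Each has at least
$(n-1)/2$ elements, so they partition $V\setminus\{v\}$. Thus $v$ has degree exactly $(n-1)/2$ in $H_i$
and $H_j$, and degree $n-1$ in the third graph. By closedness, the non-neighbours of $v$ in $H_i$ lie
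in $P_i$, and those in $H_j$ lie in $P_j$. We have shown that
\begin{equation}\label{eq:meet}
  \text{if $i\ne j$ and $P_i\cap P_j\ne\emptyset$, then $P_i\cup P_j=V$ and $|P_i|,|P_j|>n/2$.}
\end{equation}

Suppose that two of the sets meet. They cover $V$, so the third set meets one of them, and
by~\eqref{eq:meet} all three have more than $n/2$ elements. Hence any two of them meet, and so any two
cover $V$. Every vertex therefore lies in two of the sets, and its degrees in $H_1,H_2,H_3$ are
$(n-1)/2$, $(n-1)/2$ and $n-1$ in some order. Since $n>3$, some $H_j$ has two vertices of degree $n-1$
and is thus $2$-connected. Theorem~\ref{thm:dirac} gives $\circum(H_j)\ge n-1\ge\ell$, a
contradiction.
\end{proof}

\subsection{Insertion}

\begin{lemma}\label{lem:insert}
Let $\ell\ge3$ and $d\ge0$. Let $H$ be a graph on $\ell+d$ vertices with no $C_\ell$, and let $Z$ be a
clique of $H$. Then, for some integer $k$ with $1\le k<\ell/2$, there are $k+d$ vertices outside $Z$
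that have at most $k$ neighbours in $Z$ each.
\end{lemma}

\begin{proof}
Put $m:=|Z|$ and $r:=\ell-m\ge1$, so that $r+d$ vertices lie outside $Z$. If $m<\ell/2$, then
$k:=\fl{(\ell-1)/2}$ satisfies $m\le k\le r$, and any $k+d$ vertices outside $Z$ will do. So let
$r\le\ell/2\le m$. List the vertices outside $Z$ in non-decreasing order of their number of neighbours
in $Z$, and call the last $r$ of them $x_1,\dots,x_r$. If some $x_k$ with $k<\ell/2$ has at most $k$
neighbours in $Z$, take the first $k+d$ vertices of the list. We may therefore assume that every $x_k$
with $k<\ell/2$ has at least $k+1$ neighbours in $Z$.

Regard $Z$ as $m$ one-vertex paths, and insert these vertices $x_k$ in order, as follows. Before $x_k$
is inserted, $Z\cup\{x_1,\dots,x_{k-1}\}$ is partitioned into $m-k+1$ paths with all their ends in
$Z$. Mark one end of each path. Only $k-1$ vertices of $Z$ are unmarked, so $x_k$ has two marked
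neighbours. Join the two corresponding paths through $x_k$.

If $r<\ell/2$, then all of $x_1,\dots,x_r$ are inserted, and edges of the clique $Z$ link the resulting
paths into a cycle of length $m+r=\ell$. If $r=m=\ell/2$, then inserting $x_1,\dots,x_{r-1}$ leaves a
single path, on $\ell-1$ vertices. The vertex $x_r$ has at least as many neighbours in $Z$ as
$x_{r-1}$, hence all $m$, and it closes this path to a $C_\ell$. Both cases contradict the hypothesis.
\end{proof}

\subsection{The count: proof of Theorem~\ref{thm:upper}}\label{sub:count}
Apply Lemma~\ref{lem:insert} to $H_j$ and its clique $V\setminus P_j$. We obtain a set
$A_j\subseteq P_j$ with $d<|A_j|<d+\ell/2$ whose vertices have at most $|A_j|-d$ neighbours each in
$V\setminus P_j$, in the graph $H_j$. By Lemma~\ref{lem:disjoint} the sets $A_1,A_2,A_3$ are disjoint,
and $V\setminus P_j$ contains the two other than $A_j$. So at most $|A_j|(|A_j|-d)$ edges of $H_j$
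join $A_j$ to the other two sets.

Let $a\le b\le c$ be the sizes of the three sets. An edge of $K_n$ between $A_i$ and $A_j$ has only one
colour, so it belongs to $H_i$ or to $H_j$. Counting the edges between the two smallest sets, and then
between all three, gives
\begin{align*}
  ab&\le a(a-d)+b(b-d),\\
  ab+ac+bc&\le a(a-d)+b(b-d)+c(c-d).
\end{align*}
These inequalities rearrange to
\begin{align}
  b(b-2d)&\ge(b-a)(a-d),\label{eq:two}\\
  c(c-a-3d)&\ge(b-a)(a-d)+(c-b)(b-2d).\label{eq:three}
\end{align}
As $a\ge d+1$, \eqref{eq:two} gives $b\ge2d$, and then~\eqref{eq:three} gives $c\ge a+3d\ge4d+1$. If
$c=4d+1$, then $a=d+1$ and the left side of~\eqref{eq:three} vanishes. This forces $b=a$, so
$d+1\ge2d$ and $d=1$. Hence $c\ge5$ if $d=1$, and $c\ge4d+2$ if $d\ge2$. Since $\ell>2(c-d)$, we get
$\ell>8$ and $\ell>6d+4$ respectively. \qed

\section{More than three colours}\label{sec:more}

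The proof of Theorem~\ref{thm:main} is complete. We now show that the same method answers the
question of Buci\'c and Khamseh for all larger $t$.

\begin{theorem}\label{thm:more}
Let $t\ge4$ and $\ell\ge3$. Then
\[
  R^t_{t-1}(C_\ell)=
  \begin{cases}
    \ell & \text{if } \ell\le3\cdot2^{t-3},\\
    \ell+1 & \text{if } 3\cdot2^{t-3}<\ell\le5\cdot2^{t-2}-2,\\
    \ell+\max\bigl\{2,\cl{(\ell-2^{t-1})/(2^t-2)}\bigr\} & \text{otherwise.}
  \end{cases}
\]
\end{theorem}

\begin{proof}
Fix $d\ge0$. According as $d=0$, $d=1$ or $d\ge2$, let $(s_1,s_2,s_3)$ be $(1,1,1)$, $(2,2,5)$ or
$(d+1,2d+1,4d+2)$, and put $s_r:=d+s_1+\dots+s_{r-1}$ for $r\ge4$. Then $2(s_t-d)$ equals
$3\cdot2^{t-3}$, $5\cdot2^{t-2}-2$ or $(2^t-2)d+2^{t-1}$ respectively. So it is enough to show that
$K_{\ell+d}$ has a $t$-colouring with no colour-avoiding $C_\ell$ if and only if $\ell>2(s_t-d)$.

\emph{Construction.} Let $\ell>2(s_t-d)$. As $s_1+\dots+s_t=2s_t-d<\ell+d$, we can choose disjoint
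vertex sets $A_1,\dots,A_t$ with $|A_r|=s_r$. Give each edge the least $r$ for which it meets $A_r$,
and any colour if there is no such $r$. If $d=0$, recolour the edge between $A_1$ and $A_3$ with $3$.
If $d=1$, recolour a perfect matching between $A_1$ and $A_2$ with $2$. For each $r$, one of the
following holds in $G_r$: the vertices of $A_r$ have degree at most $1$; or their neighbours all lie
in $B:=A_1\cup\dots\cup A_{r-1}$, and $|B|=s_r-d$. A $C_\ell$ in $G_r$ would have at least
$s_r-d\ge1$ vertices in $A_r$. In the first case this is impossible. In the second, its edges at $A_r$
account for all its edges at $B$, so it alternates between $A_r$ and $B$ and has length
$2(s_r-d)<\ell$, a contradiction.

\emph{The count.} Take a $t$-colouring of $K_n$, $n=\ell+d$, with no colour-avoiding $C_\ell$. Every
triangle is colour-avoiding, so $\ell\ge4$. Lemma~\ref{lem:short} and Corollary~\ref{cor:circ} remain
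true, because the cycle $Z(i,c-1)$ has at most three colours. Define $H_j$ and $P_j$ as in
Section~\ref{sec:upper}. The proof of~\eqref{eq:meet} still applies, and shows also that no vertex
lies in three of the sets $P_j$. If two of them met, then by~\eqref{eq:meet} all $t\ge4$ of them would
have more than $n/2$ elements, which is therefore impossible. So they are disjoint. As in
Subsection~\ref{sub:count} we obtain disjoint sets, of sizes $d<a_1\le\dots\le a_t<d+\ell/2$, and it
remains to prove $a_t\ge s_t$.

Put $y_i:=a_i-d-(a_1+\dots+a_{i-1})$ and $Y_r:=y_1+\dots+y_r$. Counting the edges between the $r$
smallest sets gives $\sum_{i\le r}a_iy_i\ge0$. By partial summation this says that
\[
  a_rY_r\ge\sum_{i<r}(a_{i+1}-a_i)Y_i ,
\]
which for $r=2,3$ is~\eqref{eq:two} and~\eqref{eq:three}. Since $Y_1=a_1-d\ge1$, induction shows that
all $Y_r\ge0$, and that all $Y_r\ge1$ if $a_2>a_1$. Also $Y_2=a_2-2d$. So $Y:=(Y_1,\dots,Y_t)$ is, in
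each coordinate, at least
\[
  \begin{array}{ll@{\qquad}ll}
    (1,1,0,\dots,0) & \text{if } d=0, & (1,1,\dots,1) & \text{if } d\ge2 \text{ and } a_2>a_1,\\
    (1,0,\dots,0) & \text{if } d=1, & (2,0,\dots,0) & \text{if } d\ge2 \text{ and } a_2=a_1;
  \end{array}
\]
in the last case we used $a_1=a_2\ge2d$. By the definition of $Y_r$,
\[
  a_r=rd+Y_r+\sum_{i\le r-2}(r-1-i)\,a_i .
\]
This recursion expresses $a_t$ as a non-decreasing function of each coordinate of $Y$. When $Y$ is one
of the four vectors above, it produces $(s_1,\dots,s_t)$, except that $(2,0,\dots,0)$ produces
$(d+2,2d,s_3,\dots,s_t)$. In every case $a_t\ge s_t$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC76}
J.~A. Bondy and V.~Chv\'atal, \emph{A method in graph theory}, Discrete Math. \textbf{15} (1976),
111--135.

\bibitem{BK23}
M.~Buci\'c and A.~Khamseh, \emph{The $(t-1)$-chromatic Ramsey number for paths}, J. Graph Theory
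\textbf{102} (2023), 784--796.

\bibitem{CL78}
K.~M. Chung and C.~L. Liu, \emph{A generalization of Ramsey theory for graphs}, Discrete Math.
\textbf{21} (1978), 117--127.

\bibitem{Dir52}
G.~A. Dirac, \emph{Some theorems on abstract graphs}, Proc. London Math. Soc. (3) \textbf{2} (1952),
69--81.

\bibitem{EHR65}
P.~Erd\H{o}s, A.~Hajnal and R.~Rado, \emph{Partition relations for cardinal numbers}, Acta Math. Acad.
Sci. Hungar. \textbf{16} (1965), 93--196.

\bibitem{FS74}
R.~J. Faudree and R.~H. Schelp, \emph{All Ramsey numbers for cycles in graphs}, Discrete Math.
\textbf{8} (1974), 313--329.

\bibitem{GG67}
L.~Gerencs\'er and A.~Gy\'arf\'as, \emph{On Ramsey-type problems}, Ann. Univ. Sci. Budapest.
E\"otv\"os Sect. Math. \textbf{10} (1967), 167--170.

\bibitem{KS26}
A.~Khamseh and M.~H. Safareh, \emph{The $(t-1)$-chromatic Ramsey number of cycles for three colours},
arXiv:2611.11187 (2026).

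\bibitem{Kop77}
G.~N. Kopylov, \emph{Maximal paths and cycles in a graph}, Dokl. Akad. Nauk SSSR \textbf{234} (1977),
19--21.

\bibitem{MS86}
R.~Meenakshi and P.~S. Sundararaghavan, \emph{Generalized Ramsey numbers for paths in $2$-chromatic
graphs}, Internat. J. Math. Math. Sci. \textbf{9} (1986), 273--276.

\bibitem{Pos62}
L.~P\'osa, \emph{A theorem concerning Hamilton lines}, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.
\textbf{7} (1962), 225--226.

\bibitem{Ram30}
F.~P. Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. (2) \textbf{30} (1930),
264--286.

\bibitem{Ros73}
V.~Rosta, \emph{On a Ramsey-type problem of J.~A. Bondy and P.~Erd\H{o}s, I, II}, J. Combin. Theory
Ser. B \textbf{15} (1973), 94--120.

\bibitem{Woo72}
D.~R. Woodall, \emph{Sufficient conditions for circuits in graphs}, Proc. London Math. Soc. (3)
\textbf{24} (1972), 739--755.

\end{thebibliography}

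\end{document}
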